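\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\title{A short proof of the monotonicity of the first Dirichlet eigenvalue of regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the first Dirichlet eigenvalues of the regular $N$-gons of a given area, and the quotients of consecutive ones, decrease strictly for $N\geq 3$. This was conjectured by Antunes--Freitas and first proved, with computer assistance, by Dahne--G\'omez-Serrano--Pech-Alberich. Our proof applies the inequalities of Rayleigh and Temple to a single trial function and can be checked by hand.
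\end{abstract}

\section{Introduction}

\subsection{Historical background}

For a bounded domain $\Omega\subset\mathbb{R}^2$, write $\lambda_1(\Omega)$ for the least number for which the problem
\[
  -\Delta v=\lambda_1(\Omega)\,v \ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega
\]
has a nonzero solution. Let $\D$ be the unit disk and $\PP_N$ the regular $N$-gon with the same area as $\D$. The subject of this paper is the following result.

\begin{theorem}\label{thm:main}
For $N\geq3$ set $q_N=\lambda_1(\PP_N)/\lambda_1(\PP_{N+1})$. Then, for every $N\geq 3$,
\[
  \lambda_1(\PP_N)>\lambda_1(\PP_{N+1})>\lambda_1(\D)
  \qquad\text{and}\qquad
  q_N>q_{N+1}>1 .
\]
\end{theorem}

The statement was conjectured by Antunes--Freitas~\cite[Conjecture 3.2]{AF}. Nitsch~\cite{Nitsch} obtained a weaker comparison between consecutive polygons. Expansions of $\lambda_1(\PP_N)$ for large $N$ were developed by Molinari~\cite{Molinari}, Grinfeld--Strang~\cite{GS} and Berghaus--Georgiev--Monien--Radchenko~\cite{BGMR}, and the last of these works gives the theorem beyond an unspecified threshold. The first complete proof is due to Dahne--G\'omez-Serrano--Pech-Alberich~\cite{DGP}. For $N\geq64$ they use an approximate eigenfunction built from multiple polylogarithms, whose error of order $N^{-6}$ is bounded in interval arithmetic. The remaining eigenvalues are enclosed one at a time by computer.

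Analytic proofs have since appeared as parts of stronger results. The decrease of the eigenvalues follows from the polygonal Faber--Krahn inequality of Li~\cite{Li} and Wang~\cite{Wang1}, and from the work of Chen--Cheng~\cite{CC} on the Robin problem. For the quotients, Li~\cite[Theorem 6.2]{Li} extends $\lambda_1(\PP_N)$ to real $N$ through a mixed boundary problem on a triangle and shows that the extension is log-convex on $[4,\infty)$. Wang~\cite[Theorem C]{Wang2} proves a result of this kind for Robin conditions.

The work closest to ours is~\cite[Section 3]{Li}. There, as here, the eigenvalue is written as an explicit quotient of Gamma functions times the eigenvalue at conformal radius one, and the latter is shown to be $\lambda_1(\D)+O(N^{-5})$. The same factorization is present in~\cite{BGMR,DGP}. Li controls the second derivative of the remainder for $N\geq7$ by continuing the problem to complex $N$ and using Rouch\'e's theorem and Cauchy's estimate. A separate analysis of the triangle covers smaller $N$.

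Our contribution consists of two observations. First, for Theorem~\ref{thm:main} the remainder need not be differentiated or expanded, since its sign and a rough bound on its size are enough. Second, Temple's inequality gives such a bound in a few lines, for all $N\geq4$ at once. We do not recover the results for real $N$ or for Robin conditions.

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:large} proves the theorem for $N\geq4$. Proposition~\ref{prop:small} adds the case $N=3$, using the explicit eigenvalues of the triangle and the square.

For $N\geq4$ we write
\[
  \log\frac{\lambda_1(\PP_N)}{\lambda_1(\D)}=g(N)-\delta_N ,
\]
where $g$ is explicit and has second difference greater than $48\zeta(3)N^{-5}$. We show that
\[
  0\leq\delta_N\leq \frac{24\zeta(3)}{N^2(N+1)^3},
\]
so subtracting $\delta_N$ leaves the second difference positive. This is the decrease of $q_N$, and the other inequalities follow by letting $N\to\infty$.

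The upper bound for $\delta_N$ comes from the classical inequality below. Given $N$, we call a set or a function \emph{symmetric} if it is invariant under the rotation by $2\pi/N$ about the origin. Norms are taken in $L^2$.

\begin{lemma}[Temple's inequality~\cite{Temple,Kato}]\label{lem:temple}
Let $\Omega$ be a bounded symmetric domain, and let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of its Dirichlet Laplacian restricted to symmetric functions. Then $\mu_1=\lambda_1(\Omega)$. If $L\leq\mu_2$ and $w\in H^1_0(\Omega)$ is real and symmetric with $\Delta w\in L^2(\Omega)$, then
\begin{equation}\label{eq:temple}
  \|\Delta w\|^2-(\mu_1+L)\|\nabla w\|^2+\mu_1L\|w\|^2\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The positive normalized first eigenfunction is unique, hence symmetric, so $\mu_1=\lambda_1(\Omega)$. Let $c_k$ be the coefficients of $w$ in an orthonormal basis of symmetric eigenfunctions. The left side of~\eqref{eq:temple} equals $\sum_{k\geq1}(\mu_k-\mu_1)(\mu_k-L)c_k^2$. The first term vanishes and the others are nonnegative.
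\end{proof}

\subsection{Computational aspects of the proof}

No computer is needed. Let $j_{m,l}$ be the $l$-th positive zero of the Bessel function $J_m$, and put $\lambda=\lambda_1(\D)=j_{0,1}^2$. We use only the following bounds on classical tabulated constants~\cite{AS}:
\begin{equation}\label{eq:constants}
  5.78<\lambda<5.79,\qquad 5.52<j_{0,2}<j_{4,1},\qquad 1.2<\zeta(3)<1.21,\qquad
  \int_0^1\frac{dt}{\sqrt{1-t^4}}=\frac{\Gamma(1/4)^2}{4\sqrt{2\pi}}<1.32 .
\end{equation}

\subsection{Structure of the paper}

Section~\ref{sec:large} contains the estimates for $g$ and $\delta_N$ and the proof of Proposition~\ref{prop:large}. Section~\ref{sec:small} treats the triangle.

\section{The large $N$ case}\label{sec:large}

Our aim in this section is the following statement.

\begin{proposition}\label{prop:large}
For every $N\geq4$ we have $\lambda_1(\PP_N)>\lambda_1(\PP_{N+1})>\lambda$ and $q_N>q_{N+1}>1$.
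\end{proposition}

By the Schwarz--Christoffel formula~\cite[Chapter V]{Nehari}, the function
\[
  f_N(z)=\int_0^z(1-t^N)^{-2/N}\,dt
\]
maps $\D$ conformally onto a regular $N$-gon $\QQ_N$ with center $0$ and circumradius $R_N=f_N(1)$. It commutes with the rotation by $2\pi/N$. Define
\[
  g(N)=\log\frac{|\QQ_N|}{\pi},\qquad \delta_N=\log\frac{\lambda}{\lambda_1(\QQ_N)} .
\]
The product of the area and the first eigenvalue is invariant under dilations, so
\begin{equation}\label{eq:split}
  \log\frac{\lambda_1(\PP_N)}{\lambda}=g(N)-\delta_N .
\end{equation}

Our trial function is the conformal transplant used by P\'olya and Szeg\H{o}~\cite{PS} to bound the first eigenvalue from above in terms of the conformal radius.

\begin{definition}\label{def:trial}
Let $u(z)=J_0(j_{0,1}|z|)/\bigl(\sqrt{\pi}\,J_1(j_{0,1})\bigr)$ be the positive first eigenfunction of $\D$ with $\|u\|=1$. We set
\[
  w=u\circ f_N^{-1}\ \text{ on }\QQ_N,\qquad A_\pm=\int_\D u^2\,|f_N'|^{\pm2}.
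\]
\end{definition}

The function $w$ is symmetric. It lies in $H^1_0(\QQ_N)$, because composition with $f_N^{-1}$ preserves compact supports and the Dirichlet integral. Since $(\Delta w)\circ f_N=-\lambda u\,|f_N'|^{-2}$, a change of variables gives
\begin{equation}\label{eq:norms}
  \|w\|^2=A_+,\qquad \|\nabla w\|^2=\lambda,\qquad \|\Delta w\|^2=\lambda^2A_- .
\end{equation}
The last quantity is finite because $1/f_N'$ is bounded.

\subsection{Lower bounds on the second difference of $g$}

The area of $\QQ_N$ is classical. We use the series for its logarithm that also appears in~\cite[(3.1)]{Li}.

\begin{lemma}\label{lem:area}
We have $g(N)\to0$ as $N\to\infty$, and for $N\geq4$
\[
  g(N-1)-2g(N)+g(N+1)>\frac{48\zeta(3)}{N^5}.
\]
\end{lemma}

\begin{proof}
Let $N\geq3$ and $x=1/N$. The substitution $s=t^N$ turns $R_N$ into a Beta integral, with value $\Gamma(1+x)\Gamma(1-2x)/\Gamma(1-x)$. By the reflection formula,
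\[
  \frac{|\QQ_N|}{\pi}=R_N^2\,\frac{\sin 2\pi x}{2\pi x}
  =\frac{\Gamma(1+x)^2\,\Gamma(1-2x)}{\Gamma(1-x)^2\,\Gamma(1+2x)} .
\]
For $|y|<1$ we have $\log\Gamma(1-y)=\gamma y+\sum_{k\geq2}\zeta(k)y^k/k$, where $\gamma$ is Euler's constant. Hence
\[
  g(N)=\sum_{k=3,5,7,\dots}\frac{(2^{k+1}-4)\,\zeta(k)}{k\,N^k}
  =\frac{4\zeta(3)}{N^3}+\frac{12\zeta(5)}{N^5}+\cdots ,
\]
which tends to $0$. Every term is convex in $N$, so the second difference of $g$ is at least that of the first term. Finally, the binomial series gives
\[
  \frac1{(N-1)^3}-\frac2{N^3}+\frac1{(N+1)^3}
  =\sum_{k\geq1}\frac{(2k+1)(2k+2)}{N^{2k+3}}>\frac{12}{N^5}. \qedhere
\]
\end{proof}

\subsection{Bounds on the remainder $\delta_N$}

To apply Lemma~\ref{lem:temple} we need bounds for $A_\pm$ and an admissible value of $L$. We begin with $A_\pm$. For $A_+$, a similar computation is made in~\cite[(3.3)--(3.5)]{Li}.

\begin{lemma}\label{lem:A}
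For $N\geq4$ we have $1\leq A_\pm\leq1+\varepsilon_N$, where $\varepsilon_N=\dfrac{12\zeta(3)}{N^2(N+1)^3}$.
\end{lemma}

\begin{proof}
Regard $u$ as a function of $r=|z|$. Since $(-ru')'=\lambda ru\geq0$, we have $-ru'(r)\leq-u'(1)=\sqrt{\lambda/\pi}$. Dividing by $r$ and integrating up to $1$ gives $0\leq u(r)\leq\sqrt{\lambda/\pi}\,\log(1/r)$. Therefore, for $m\geq0$,
\begin{equation}\label{eq:moments}
  \int_\D u^2|z|^{2m}\leq2\lambda\int_0^1r^{2m+1}\log^2r\,dr=\frac{\lambda}{2(m+1)^3}.
\end{equation}

Next we expand
\[
  f_N'(z)^{\pm1}=(1-z^N)^{\mp2/N}=1+\sum_{k\geq1}b_k^\pm z^{Nk},\qquad
  b_1^\pm=\pm\frac2N,\qquad \frac{b^\pm_{k+1}}{b^\pm_k}=\frac{k\pm2/N}{k+1}.
\]
As $u$ is radial, Parseval's identity on each circle $|z|=r$ yields
\[
  A_\pm=1+\sum_{k\geq1}(b_k^\pm)^2\int_\D u^2|z|^{2Nk}\geq1 .
\]
For $N\geq4$ the ratios $b^\pm_{k+1}/b^\pm_k$ lie in $(0,1)$, and the first is at most $\frac34$. So for $k\geq2$ we have $|b_k^\pm|\leq\frac34\cdot\frac2N$, and also $Nk+1\geq\frac45k(N+1)$. By~\eqref{eq:moments},
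\[
  A_\pm-1\leq\frac{2\lambda}{N^2(N+1)^3}
  \left[1+\Bigl(\frac34\Bigr)^2\Bigl(\frac54\Bigr)^3\bigl(\zeta(3)-1\bigr)\right].
\]
By~\eqref{eq:constants} the bracket is less than $1+1.1\cdot0.21<1.24$, and $1.24\,\lambda<7.2<6\zeta(3)$.
\end{proof}

\begin{lemma}\label{lem:gap}
For $N\geq4$, the second eigenvalue $\mu_2$ of $\QQ_N$ on symmetric functions satisfies $\mu_2>3\lambda$.
\end{lemma}

\begin{proof}
For $0<t<1$ we have $(1-t^N)^{-2/N}\leq(1-t^4)^{-1/2}$. By~\eqref{eq:constants}, $\QQ_N$ therefore lies in the disk with center $0$ and radius $R=1.32$. Separation of variables shows that the eigenvalues of this disk on symmetric functions are the numbers $j_{m,l}^2/R^2$ with $m\in\{0,N,2N,\dots\}$ and $l\geq1$, those with $m=0$ being counted once. For $m\geq4$ we have $j_{m,1}\geq j_{4,1}>j_{0,2}$, so the second of them is $j_{0,2}^2/R^2$. Extension by zero preserves symmetry, and the min--max principle gives
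\[
  \mu_2\geq\frac{j_{0,2}^2}{R^2}>\Bigl(\frac{5.52}{1.32}\Bigr)^2>17.4>3\lambda. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:delta}
For $N\geq4$ we have $0\leq\delta_N\leq2\varepsilon_N=\dfrac{24\zeta(3)}{N^2(N+1)^3}$.
\end{corollary}

\begin{proof}
Let $\mu_1=\lambda_1(\QQ_N)$. Rayleigh's principle, \eqref{eq:norms} and Lemma~\ref{lem:A} give $\mu_1\leq\lambda/A_+\leq\lambda$, that is, $\delta_N\geq0$.

By Lemma~\ref{lem:gap} we may take $L=3\lambda$ in~\eqref{eq:temple}. Inserting~\eqref{eq:norms} and dividing by $\lambda$, we obtain
\[
  \mu_1(3A_+-1)\geq\lambda(3-A_-).
\]
Since $\varepsilon_N<1$, Lemma~\ref{lem:A} now gives
\[
  \delta_N\leq\log\frac{2+3\varepsilon_N}{2-\varepsilon_N}
  =\int_0^{\varepsilon_N}\frac{8\,ds}{4+4s-3s^2}\leq2\varepsilon_N. \qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $N\geq5$ and $x=1/N$. By~\eqref{eq:split}, Lemma~\ref{lem:area} and Corollary~\ref{cor:delta},
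\begin{align*}
  \log\frac{q_{N-1}}{q_N}
  &=g(N-1)-2g(N)+g(N+1)-\delta_{N-1}+2\delta_N-\delta_{N+1}\\
  &>\frac{24\zeta(3)}{N^5}\left(2-\frac1{(1-x)^2}-\frac1{(1+x)^2(1+2x)^3}\right).
\end{align*}
The two fractions inside the parentheses are less than $1+3x$ and $1-3x$ respectively. Indeed, for $0<x\leq\frac15$,
\begin{align*}
  (1-x)^2(1+3x)&=1+x(1-5x)+3x^3>1,\\
  (1+x)^2(1+2x)^3(1-3x)&\geq(1+8x)(1-3x)=1+x(5-24x)>1 .
\end{align*}
Hence $q_4>q_5>q_6>\cdots$.

Both $g(N)$ and $\delta_N$ tend to $0$, so $\lambda_1(\PP_N)\to\lambda$ and $q_N\to1$. A strictly decreasing sequence lies strictly above its limit, so $q_N>1$ for $N\geq4$. Thus $\lambda_1(\PP_N)$ is strictly decreasing for $N\geq4$, and it in turn lies strictly above its limit $\lambda$.
\end{proof}

\section{The small $N$ case}\label{sec:small}

Only the inequalities involving the triangle remain.

\begin{proposition}\label{prop:small}
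We have $\lambda_1(\PP_3)>\lambda_1(\PP_4)$ and $q_3>q_4$.
\end{proposition}

\begin{proof}
The classical values $\lambda_1(\PP_3)=4\pi/\sqrt3$ and $\lambda_1(\PP_4)=2\pi$ give the first inequality. By Proposition~\ref{prop:large} and~\eqref{eq:constants} we have $\lambda_1(\PP_5)>\lambda>5.78>\sqrt3\,\pi$. Therefore
\[
  \frac{q_3}{q_4}=\frac{\lambda_1(\PP_3)\,\lambda_1(\PP_5)}{\lambda_1(\PP_4)^2}
  =\frac{\lambda_1(\PP_5)}{\sqrt3\,\pi}>1. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
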